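\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cl}{\mathcal{C}}
\newcommand{\bu}{\mathcal{B}}
\newcommand{\ve}{\varepsilon}

\title{Isoperimetry and existence of frozen percolation\\ and forest fires on amenable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two growth processes in which clusters are acted upon at the instant they become infinite: Aldous' frozen percolation, where they stop growing, and the infinite-parameter forest fire, where they are destroyed. Neither process exists on the square lattice, and no simple condition on a graph was known to guarantee existence.

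We give such a condition for unimodular transitive graphs, in terms of the isoperimetric profile, and it allows the graph to be amenable. In particular, both processes exist on some Cayley graphs of solvable groups, and even on some Cayley graphs of subexponential growth. The forest fire exists on the lamplighter groups over $\ZZ^d$, $d\ge2$.
\end{abstract}

\section{Introduction}

\subsection{Frozen percolation and forest fires}

A growth process may be driven to criticality, with no parameter to tune, by a mechanism that acts only on very large clusters. This is a standard route to self-organized criticality, and its purest instances are those where only \emph{infinite} clusters are affected. In frozen percolation, introduced by Aldous \cite{Al}, infinite clusters stop growing. In the infinite-parameter forest fire (see \cite{BB}), an idealization of the Drossel--Schwabl model \cite{DS}, they burn. Since both rules refer to infinity, it is not clear that they define processes at all.

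Aldous constructed frozen percolation on the $3$-regular tree (see also \cite{RST}). Benjamini and Schramm observed that it does not exist on $\ZZ^2$ (see \cite{BT}). Kiss, Manolescu and Sidoravicius \cite{KMS}, building on \cite{BB}, proved the same for the forest fire. The case of $\ZZ^d$, $d\ge3$, is open for both processes \cite{RSY}. More generally, van den Berg, Kiss and Nolin \cite{BKN} pointed out the lack of any simple condition on the graph ensuring that frozen percolation exists.

On nonamenable graphs \cite{AST} and on high-dimensional lattices \cite{ADKS}, percolation is known to recover from \emph{one} removal of the barely supercritical infinite clusters, but the two processes involve infinitely many removals. Variants in which finite clusters freeze or burn do exist on $\ZZ^d$ \cite{Mo,Du}. To our knowledge, neither of the two processes has been constructed on any amenable transitive graph with $p_c<1$. We do so here.

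We now give precise definitions. Let $G=(V,E)$ be an infinite, connected, locally finite graph. Each edge $e$ carries an independent Poisson clock of rate $1$, whose first ring is denoted by $\tau_e$. We look for a process $(\omega_t)_{t\ge0}$ of sets of open edges, defined jointly with the clocks, such that $\omega_0=\emptyset$ and the state of each edge is c\`adl\`ag. We write $\omega_{t-}$ for the edgewise left limit.
\begin{itemize}
\item It is a \emph{frozen percolation process} if a.s., for all $e$ and $t$, we have $e\in\omega_t$ iff $\tau_e\le t$ and no endpoint of $e$ lies in an infinite cluster of $\omega_{\tau_e-}$. This is Aldous' process, up to the time change $p=1-e^{-t}$.
\item It is a \emph{forest fire process} if a.s. the following holds. A closed edge opens exactly when its clock rings, an open edge closes at time $t$ exactly when it lies in an infinite cluster of $\omega_{t-}$, and all clusters of $\omega_t$ are finite for every $t$.
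\end{itemize}
The process is \emph{invariant} if its joint law with the clocks is invariant under the automorphisms of $G$. It is \emph{adapted} if, for every $t$, the rings after time $t$ are independent of the rings and the process up to time $t$.

\subsection{Effect of isoperimetry}

For $A\subseteq V$, let $\partial A$ be the set of edges with exactly one endpoint in $A$. The isoperimetric profile of $G$ is
\[
\Phi(n):=\min\big\{|\partial A|/|A| \: : \: 0<|A|\le n\big\},
\]
and $G$ is amenable iff $\Phi(n)\to0$. Recall that Cayley graphs and amenable transitive graphs are unimodular \cite[Chapter 8]{LP}. We show that amenability is no obstruction to existence, as long as $\Phi$ decays slowly.

\begin{theorem}\label{thm:fp}
Let $G$ be a unimodular transitive graph. Assume that for some $a\in(0,1)$,
\begin{equation}\label{eq:H1}
\Phi(n)\ge(\log\log n)^{-a}\quad\text{for all $n$ large enough.}
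\end{equation}
Then there exists an invariant and adapted frozen percolation process on $G$.
\end{theorem}

\begin{theorem}\label{thm:ff}
Let $G$ be a unimodular transitive graph. Assume that for some $a\in(0,1)$,
\begin{equation}\label{eq:H2}
\Phi(n)\ge(\log n)^{-a}\quad\text{for all $n$ large enough.}
\end{equation}
Then there exists an invariant and adapted forest fire process on $G$.
\end{theorem}

\begin{remark}~
\begin{itemize}
\item[(a)] Both assumptions hold trivially without amenability, and the point is that they have amenable examples. The F\o lner function of $G$ is $r\mapsto\min\{n:\Phi(n)\le 1/r\}$. By Erschler's theorem on wreath products \cite{Er03}, it is at least $\exp(cr^d)$ for $(\ZZ/2\ZZ)\wr\ZZ^d$, and at least $\exp(\exp(cr^d))$ for $(\ZZ/2\ZZ)\wr((\ZZ/2\ZZ)\wr\ZZ^d)$, for large $r$. For $d\ge2$, all Cayley graphs of these solvable groups thus satisfy \eqref{eq:H2} and \eqref{eq:H1}, respectively.
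\item[(b)] Exponential growth is not needed either. For every function $f$, there is a group of intermediate growth whose F\o lner function eventually exceeds $f$ \cite{Er06}. Hence both processes exist on some Cayley graphs of subexponential growth.
\item[(c)] The lattices $\ZZ^d$ are not covered by our results.
\end{itemize}
\end{remark}

We obtain both processes as limits, as $\delta\to0$, of processes in which infinite clusters are frozen or burnt only at multiples of $\delta$. The danger is that large finite clusters, or ``chambers'', turn in the limit into infinite clusters that fail to freeze or burn. Large unfrozen chambers do appear in planar finite-parameter models \cite{BLN}, and van den Berg and Nolin \cite{BN} showed there how two of them can be joined through narrow passages. In our setting, isoperimetry forces short passages between chambers, while opening such a passage produces a configuration that is rare. This way of playing geometry against a two-cluster estimate follows Hutchcroft \cite{Hu} and Hermon and Hutchcroft \cite{HH}, who dealt with independent percolation.

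The new difficulty is that passages run through frozen clusters. Removing a path from such a cluster thaws the parts that it cuts off from infinity, and this could alter the whole later evolution. We show that these parts are small, uniformly in $\delta$, with a quantitative bound that is strong enough to let the length of the passage grow with the size of the chambers.

\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes notation and contains three lemmas that do not involve the dynamics. Section \ref{sec:fp} is devoted to frozen percolation, and ends with some open questions. We treat forest fires in Section \ref{sec:ff}.

\section{Preliminary: mass transport and independent percolation}\label{sec:prelim}

\subsection{Setting and notations}

From now on, $G$ is unimodular and transitive, with degree $D\ge2$ and a fixed vertex $o$. A ball of radius $j$ has at most $D^{j+1}$ vertices. Clusters are viewed as sets of vertices, and $\cl_t(v)$ is the cluster of $v$ at time $t$. We write $G[W]$ for the subgraph induced by $W\subseteq V$. We always discard the null event that two rings coincide or that a ring occurs at a dyadic time.

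Unimodularity is used through the \emph{mass transport principle} \cite[Chapter 8]{LP}: if $f(x,y)\ge0$ is a random function on $V^2$ whose law is invariant under the diagonal action of the automorphisms, then $\EE\sum_y f(o,y)=\EE\sum_x f(x,o)$. In particular, consider an invariant random family of disjoint finite sets, together with nonnegative weights on their vertices. The expected weight of $o$ is unchanged if we average the weights over each set.

\subsection{Passages between chambers}

Fix integers $L,M\ge1$. Consider a random family of disjoint sets of at most $M$ vertices, called \emph{chambers}, a random set $Y$ containing all the chambers, and a random set $Z\subseteq V$. Assume that their joint law is invariant.

\begin{definition}
A \emph{passage} is a self-avoiding path $(v_0,\dots,v_\ell)$, with $1\le\ell\le2L$, such that $v_0$ lies in a chamber, $v_\ell$ lies in $Y$ but not in this chamber, and $v_1,\dots,v_{\ell-1}\notin Y\cup Z$. We denote by $\Pi$ the event that a passage starts at $o$.
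\end{definition}

\begin{lemma}\label{lem:passage}
We have
\[
\Phi(MD^L)\,\PP(o\text{ lies in a chamber})\le D\Big(\frac1L+\PP(o\in Z)+D^L\,\PP(\Pi)\Big).
\]
\end{lemma}

\begin{proof}
Say that $v$ is $j$-reachable from a chamber $H$ if there is a path of length at most $j$ (possibly $0$) from $H$ to $v$ whose vertices, except the first one, avoid $Y\cup Z$. A vertex of a chamber is reachable only from this chamber. Let $U_j$ be the set of vertices that are $j$-reachable from some chamber. These sets increase, so we can fix $0\le j<L$ with $\PP(o\in U_{j+1}\setminus U_j)\le1/L$.

Assign each vertex of $U_j$ to one of the chambers from which it is $j$-reachable, chosen uniformly and independently. This partitions $U_j$ into cells of size at most $MD^L$. By mass transport,
\[
\EE\big[\#\{w\sim o: w\text{ is not in the cell of }o\}\,;\,o\in U_j\big]\ge\Phi(MD^L)\,\PP(o\in U_0).
\]
Let $w$ be such a neighbor, and let $H$ be the chamber to which $o$ is assigned, so that $w\notin H$. Assume that $w$ is neither in $Z$ nor in $U_{j+1}\setminus U_j$. Then either $w\in Y$, or $w\in U_j$ is assigned to another chamber. In both cases, concatenating paths and erasing loops gives a passage of length at most $2j+1$, which starts in $H$ within distance $j$ of $o$. A union bound concludes the proof.
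\end{proof}

\subsection{Additional results}

The first result is a form of the classical fluctuation bound of \cite{AKN}. For a configuration in which the cluster of $x$ has at least $K$ vertices, let $N_K(x)$ be the number of open edges whose closing would leave this cluster with fewer than $K$ vertices. Set $N_K(x)=0$ for other configurations.

\begin{lemma}\label{lem:piv}
For Bernoulli percolation with parameter $p\in(0,1)$ on any subgraph of $G$, and any integer $K\ge2$, we have $\EE[N_K(x)]\le\sqrt{DKp/(1-p)}$.
\end{lemma}

\begin{proof}
Explore the cluster of $x$ edge by edge, until it is exhausted or $K$ vertices are found. At most $DK$ edges are examined, and they determine the event $A$ that the cluster has at least $K$ vertices. Let $h$ be the sum of $\mathbf 1_{e\text{ open}}-p$ over the examined edges. It is a stopped martingale, so $\EE[h^2]\le p(1-p)DK$. By Russo's formula,
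\[
\EE[N_K(x)]=p\,\frac{d}{dp}\PP_p(A)=\frac{\EE[h\mathbf 1_A]}{1-p},
\]
and we apply the Cauchy--Schwarz inequality.
\end{proof}

The second result is deterministic. A family of sets is \emph{laminar} if any two members are disjoint or nested.

\begin{lemma}\label{lem:laminar}
Let $K\ge2$ be even. Consider a laminar family of $b$ distinct subsets of a set of size $s$, each with at least $K$ elements. Then there are at least $b^2K/(8s)$ pairs $(F,F')$ of members with $F'\subseteq F$ and $|F\setminus F'|<K$ (we allow $F'=F$).
\end{lemma}

\begin{proof}
Order the ground set so that every member is an interval, and mark the elements whose position is a multiple of $K/2$. There are at most $2s/K$ marks, and every member contains one. The traces of the members on the marks form a laminar family of nonempty sets, so there are at most $4s/K$ distinct traces.

Two members with the same trace are nested, and they differ by two unmarked intervals, hence by fewer than $K$ elements. If $b_i$ members have the $i$th trace, we obtain at least $\frac12\sum_i b_i^2\ge b^2K/(8s)$ pairs.
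\end{proof}

\section{Frozen percolation}\label{sec:fp}

We first define the approximating process, in Section \ref{sec:approx}. In Section \ref{sec:exist}, we show that its finite clusters are tight, uniformly in the time step, and we deduce Theorem \ref{thm:fp}.

\subsection{Construction of an approximating process}\label{sec:approx}

Let $\delta=2^{-m}$, $t_k=k\delta$, $p_k=1-e^{-t_k}$ and $W_0=V$. For $k\ge1$, let $\eta_k$ be the set of edges $e$ of $G[W_{k-1}]$ with $\tau_e\le t_k$. Let $I_k$ be the union of the infinite clusters of $\eta_k$, and $W_k:=W_{k-1}\setminus I_k$. The freezing time of $v$ is $T_v:=t_k$ if $v\in I_k$, and $T_v:=\infty$ if there is no such $k$. For $e=uv$, we write $\sigma_e:=T_u\wedge T_v$, and we set
\[
\omega_t:=\{e \: : \: \tau_e\le t\wedge\sigma_e\}.
\]
The clusters of $\omega_{t_k}$ are the infinite clusters of $\eta_1,\dots,\eta_k$, which we call \emph{frozen}, and the finite clusters of $\eta_k$, which partition $W_k$. In particular, the two endpoints of an open edge have the same freezing time.

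\begin{lemma}\label{lem:stable}~
\begin{itemize}
\item[(i)] If both endpoints of $e$ lie in $W_k$, then changing the value of $\tau_e$ does not change $W_0,\dots,W_k$. In particular, $\sigma_e$ is independent of $\tau_e$.
\item[(ii)] Conditionally on $W_0,\dots,W_k$, the variables $\tau_e$, for $e$ in $G[W_k]$, are independent standard exponentials.
\end{itemize}
\end{lemma}

\begin{proof}
Let $j\le k$, and assume that $W_{j-1}$ is unchanged. Then $\eta_j$ changes at most at $e$, whose endpoints lie in finite clusters. This does not affect the infinite clusters, so $W_j$ is unchanged. Hence the events $\{\sigma_e>t_k\}$ do not depend on $\tau_e$, and (i) follows.

Now let $\Lambda$ be a finite set of edges. By (i), the intersection of $\{\Lambda\subseteq G[W_k]\}$ with any event determined by $W_0,\dots,W_k$ is independent of $(\tau_e)_{e\in\Lambda}$. This gives (ii).
\end{proof}

Thus, given $W_0,\dots,W_{j-1}$, the configuration $\eta_j$ is Bernoulli percolation with parameter $p_j$ on $G[W_{j-1}]$. Given $W_0,\dots,W_j$, its restriction to $W_j$ is Bernoulli percolation with parameter $p_j$ on $G[W_j]$.

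\subsection{Existence of the process}\label{sec:exist}

Theorem \ref{thm:fp} is a consequence of the following quantitative statement.

\begin{theorem}\label{thm:tight}
Assume \eqref{eq:H1}, and let $J\subseteq(0,\infty)$ be a compact interval. There exists $C$ such that for all $\delta$, all $t=t_k\in J$, and all $n\ge3$,
\[
\PP\big(n\le|\cl_t(o)|<\infty\big)\le C(\log\log n)^{a-1}.
\]
\end{theorem}

Until the end of its proof, we fix $t=t_k\in J$, and ``open'' refers to $\omega_t$. Constants depend on $G$, $a$ and $J$ only, and never on $\delta$.

\subsubsection{Bushes}

\begin{definition}
A \emph{bush} is a finite set $F\subseteq V$ which is connected by open edges inside $F$, has exactly one open edge in $\partial F$, and contains at most half of the vertices of its cluster (this last condition is automatic if the cluster is infinite). The open edge of $\partial F$ is the \emph{stem} of $F$, and its endpoint in $F$ is the \emph{foot} of $F$.
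\end{definition}

A bush is determined by its stem and its foot. Let $X_K(x)\le D$ be the number of bushes with foot $x$ and at least $K$ vertices. For finite clusters, the next lemma is close to the two-ghost inequality of \cite{Hu}. What matters here is that it also covers the clusters frozen at all the steps $1,\dots,k$, with no loss in $k$.

\begin{lemma}\label{lem:bush}
For all $K>0$, $\EE[X_K(o)]\le CK^{-1/4}$.
\end{lemma}

\begin{proof}
We may assume that $K\ge2$ is an even integer. First, we note that bushes form a laminar family. Indeed, if $F$ and $F'$ intersect without being nested, then by connectedness each of them contains both endpoints of the stem of the other. Hence $F\cup F'$ has no open boundary edge, and it is the whole cluster. This contradicts $|F\cup F'|<|F|+|F'|$.

Fix $M\ge K$, and consider only the bushes with size in $[K,M]$. Let $X(x)$ be the number of those with foot $x$. Let $R(x)$ be the number of pairs $(F,F')$ of them such that $F$ has foot $x$, $F'\subseteq F$, and $|F\setminus F'|<K$. The maximal ones are disjoint, and by Lemma \ref{lem:laminar}, each maximal one $A$ satisfies
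\[
\frac1{|A|}\sum_{x\in A}R(x)\ge\frac K8\Big(\frac1{|A|}\sum_{x\in A}X(x)\Big)^2.
\]
Mass transport and Jensen's inequality then yield
\begin{equation}\label{eq:lower}
\EE[R(o)]\ge\frac K8\,\EE[X(o)]^2.
\end{equation}

We now bound $R(o)$ from above. For $y\sim o$, let $F_y$ be the cluster of $o$ in $\omega_t\setminus\{oy\}$, and let $N^y$ be the value of $N_K(o)$ in this configuration. Let $A_y$ be the event that $F_y$ is a bush with stem $oy$. Suppose that $A_y$ holds, and that $(F_y,F')$ is counted in $R(o)$, with $F'\ne F_y$. The stem of $F'$ then lies inside $F_y$. Moreover $o\notin F'$, since otherwise $oy$ would be a second open edge in $\partial F'$. Closing the stem of $F'$ therefore confines the cluster of $o$ to $F_y\setminus F'$, so this stem is counted in $N^y$. Distinct sets $F'$ have distinct stems, hence
\[
R(o)\le D+\sum_{y\sim o}N^y\,\mathbf 1_{A_y}.
\]

Let $\beta:=\sqrt{DKe^t}$, and note that $p_j/(1-p_j)\le e^t$ for $j\le k$. Applying Lemma \ref{lem:piv} in $G[W_k]$ with the edge $oy$ deleted, we get $\EE[N^y;\,o\in W_k]\le\beta$.

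Next, let $j\le k$. On $A_y\cap\{o\in I_j\}$, closing $oy$ in $\eta_j$ produces a configuration in which $y\in I_j$, $o\in W_j$, and the cluster of $o$ is $F_y$. Given $W_0,\dots,W_{j-1}$, this operation multiplies probabilities by $(1-p_j)/p_j$. Denoting by $N_K^{(j)}(o)$ the value of $N_K(o)$ in $\eta_j$, we obtain
\[
\EE[N^y;\,A_y,\ o\in I_j]\le e^t\,\EE\big[N^{(j)}_K(o);\ o\in W_j,\ y\in I_j\big]\le e^t\beta\,\PP(y\in I_j).
\]
For the last inequality, we conditioned on $W_0,\dots,W_j$ and applied Lemma \ref{lem:piv} in $G[W_j]$. Since a vertex freezes only once, $\sum_j\PP(y\in I_j)\le1$. Hence $\EE[R(o)]\le C\sqrt K$. We combine this with \eqref{eq:lower}, and let $M\to\infty$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:tight}}

Let $n\le M$, $L\ge1$ and $K\ge4L+2$ be integers, to be chosen later. We use Lemma \ref{lem:passage} with $Z=\emptyset$. The chambers are the clusters with size in $[n,M]$, and $Y$ is the union of the finite clusters with size at least $n$. Note that passages are allowed to cross frozen clusters.

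Fix a self-avoiding path $\gamma=(v_0,\dots,v_\ell)$ with $v_0=o$ and $1\le\ell\le2L$. Delete the vertices of $\gamma$ from the frozen clusters, and call \emph{pieces} the finite components that result. Let $S$ be the union of the pieces and of the frozen vertices of $\gamma$. This is the set that has to be thawed to make room for $\gamma$.

\medskip
\noindent\textbf{Claim 1:} $\PP(|S|>K)\le C^LK^{-1/4}$.

\begin{proof}[Proof of Claim 1]
Every piece is joined to $\gamma$ by an open edge, so there are at most $D(2L+1)$ pieces. If $|S|>K$, one of them has at least $K':=K/(2D(2L+1))$ vertices. For $j\le k$, let $E_j$ be the event that $I_j$ contains such a piece. Let $E'_j$ be the event that $I_j$ contains a bush with at least $K'$ vertices whose foot is adjacent to $\gamma$. Both events are determined by $\eta_j$.

On $E_j$, take such a piece $B$, and an infinite self-avoiding path of $\eta_j$ starting in $B$. Keep the edge by which this path leaves $B$ for the last time, and close all the other open edges of $\partial B$. These edges are incident to $\gamma$. Now $B$ is a bush in an infinite cluster, so $E'_j$ holds. Since $\eta_j$ is conditionally Bernoulli, and we only closed edges in a fixed set of size at most $D(2L+1)$,
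\[
\PP(E_j)\le(1-p_j)^{-D(2L+1)}\,\PP(E'_j)\le e^{tD(2L+1)}\,\PP(E'_j).
\]
The sets $I_j$ are disjoint, so $\sum_j\PP(E'_j)\le D(2L+1)\,\EE[X_{K'}(o)]$. The claim follows from Lemma \ref{lem:bush}.
\end{proof}

\noindent\textbf{Claim 2:} $\PP(\gamma\text{ is a passage},\ |S|\le K)\le C^Kn^{-1/4}$.

\begin{proof}[Proof of Claim 2]
If $|S|\le K$, then $S\cup\gamma$ is a connected set containing $o$, with at most $2K$ vertices. It is therefore the trace of a walk of length $4K$ from $o$, and $S$ can take at most $D^{4K}2^{2L+1}$ values. Fix one such value $\Sigma$, and assume that $\gamma$ is a passage and $S=\Sigma$. We modify $\tau$ in two steps.

First, we give arbitrary values larger than $t$ to all the edges incident to $\Sigma$. We check by induction that the new sets satisfy
\begin{equation}\label{eq:thaw}
W'_j=W_j\cup\Sigma\quad\text{for all }j\le k.
\end{equation}
If this holds for $j-1$, then $\eta'_j$ is obtained from $\eta_j$ by removing the edges incident to $\Sigma$. The vertices of $\Sigma$ are thus isolated, and those of $W_j$ still lie in finite clusters. A vertex of $I_j\setminus\Sigma$ lies in an infinite component of $\eta_j$ with the vertices of $\gamma$ deleted. This component avoids $\Sigma$, so it is still present in $\eta'_j$. Hence $I'_j=I_j\setminus\Sigma$, which proves \eqref{eq:thaw}.

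All the vertices of $\gamma$ now lie in $W'_k$. Second, we give arbitrary values at most $t$ to the edges of $\gamma$. By Lemma \ref{lem:stable}(i), the sets $W'_j$ are not affected.

In the end, the open edges in $W'_k$ are the edges of $\gamma$ and the edges of the original finite clusters. The original cluster of $v_\ell$ contains no other vertex of $\gamma$. Hence the edge $v_{\ell-1}v_\ell$ is a bridge in a finite cluster, and its two sides contain the original clusters of $v_0$ and $v_\ell$. The smaller side is a bush with at least $n$ vertices, and with foot $v_{\ell-1}$ or $v_\ell$.

If we resample independently the edges that are on $\gamma$ or incident to $\Sigma$, they take values as above with probability at least $e^{-tDK}(1-e^{-t})^{2L}$. Therefore
\[
e^{-tDK}(1-e^{-t})^{2L}\;\PP(\gamma\text{ is a passage},\ S=\Sigma)\le2\,\EE[X_n(o)].
\]
It remains to apply Lemma \ref{lem:bush} and to sum over $\Sigma$.
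\end{proof}

There are at most $D^{2L+1}$ paths $\gamma$. The two claims thus provide a constant $C_1\ge2$ such that
\[
D^L\,\PP(\Pi)\le C_1^L\big(K^{-1/4}+C_1^Kn^{-1/4}\big).
\]
For $n$ large, we choose
\[
K=\Big\lfloor\frac{\log n}{8\log C_1}\Big\rfloor,\qquad L=\Big\lfloor\frac{\log K}{8\log C_1}\Big\rfloor,\qquad M=\lceil n^{\log n}\rceil.
\]
Then $K\ge4L+2$, $L$ is of order $\log\log n$, and $D^L\,\PP(\Pi)\le2K^{-1/8}\le1/L$. Moreover, $\Phi(MD^L)\ge(3\log\log n)^{-a}$ by \eqref{eq:H1}. Lemma \ref{lem:passage} gives
\[
\PP\big(n\le|\cl_t(o)|\le\lceil n^{\log n}\rceil\big)\le C(\log\log n)^{a-1}.
\]
Finally, we sum this bound along the sequence $n_0=n$, $n_{i+1}=\lceil n_i^{\log n_i}\rceil$. Since $\log\log n_i$ at least doubles at each step and $a<1$, the sum is dominated by a geometric series. This proves Theorem \ref{thm:tight}. \qed

\subsubsection{Proof of Theorem \ref{thm:fp}}

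We now indicate the dependence on $\delta$ by a superscript. Since $[0,\infty]^V$ is compact, the pair formed by the clocks and $T^\delta$ converges in law along a sequence $\delta\to0$. By Skorokhod's theorem, we may assume that it converges a.s. We denote the limits by $\tau$ and $T$, and we write again $\sigma_{uv}=T_u\wedge T_v$. The limiting law is invariant. Define
\[
\omega_t:=\{e \: : \: \tau_e\le t,\ \tau_e<\sigma_e\}.
\]
By Lemma \ref{lem:stable}(i), $\sigma_e$ is independent of $\tau_e$ in the limit too, so $\tau_e\ne\sigma_e$ a.s. Hence, for each $e$ and all $\delta$ small enough, $\tau^\delta_e\le\sigma^\delta_e$ iff $\tau_e<\sigma_e$. Call $e$ \emph{accepted} if $\tau_e<\sigma_e$. The endpoints of an accepted edge have the same value of $T$, since this is true before the limit.

Suppose that $T_v<\infty$. For $\delta$ small, $T_v^\delta<\infty$, so $v$ is connected to infinity by edges with $\tau_e^\delta\le\sigma_e^\delta$. Looking at one ball at a time, we deduce that $v$ lies in an infinite cluster of accepted edges. Every edge of this cluster has $\tau_e<\sigma_e=T_v$. Hence $v$ lies in an infinite cluster of $\omega_{T_v-}$.

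Conversely, let $t\in J$ be dyadic. If $T_o>t$ and $|\cl_t(o)|\ge n$, then the same holds before the limit for all $\delta$ small enough, and the cluster $\cl^\delta_t(o)$ is then finite. Fatou's lemma and Theorem \ref{thm:tight} give
\begin{equation}\label{eq:limit}
\PP\big(T_o>t,\ |\cl_t(o)|\ge n\big)\le C(\log\log n)^{a-1}.
\end{equation}
Let $n\to\infty$. A.s., for every $v$, the cluster $\cl_t(v)$ is finite for all dyadic $t<T_v$, and by monotonicity for all $t<T_v$.

We have shown that $v$ lies in an infinite cluster of $\omega_{s-}$ iff $T_v\le s$. Taking $s=\tau_e$, we see that $e$ is accepted iff none of its endpoints lies in an infinite cluster of $\omega_{\tau_e-}$. So $\omega$ is a frozen percolation process.

Finally, for dyadic $t$ and small $\delta$, the rings after $t$ are independent of the pair formed by the rings before $t$ and $(T^\delta_v\wedge t)_{v\in V}$. This independence passes to the limit, where the pair determines $(\omega_s)_{s<t}$. Letting $t$ decrease to an arbitrary time shows that $\omega$ is adapted. \qed

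\subsection{Remarks and open questions}

The process that we constructed has a.s. infinitely many infinite clusters. Indeed, \eqref{eq:H1} forces superlinear growth, and transitive graphs of superlinear growth have $p_c<1$ \cite{DGRSY}. So $t_c:=-\log(1-p_c)$ is finite. If $T_o=t_c$, then for every $n$ the event in \eqref{eq:limit} holds for all $t<t_c$ close enough to $t_c$. Hence $\PP(T_o=t_c)=0$, and a.s. $T_v>t_c$ for all $v$. On the other hand, the process coincides with Bernoulli percolation before time $\inf_vT_v$, so this infimum equals $t_c$. There are thus infinitely many distinct freezing times.

We do not know whether the subsequential limit is unique, or whether its finite clusters have power-law tails as on the tree. The double logarithm in \eqref{eq:H1} comes from the two successive exponential costs in Claims 1 and 2. Does frozen percolation exist under \eqref{eq:H2}? The case of $\ZZ^d$, $d\ge3$, seems to require a different idea, since the passages provided by Lemma \ref{lem:passage} have polynomial length there.

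\section{Forest fires}\label{sec:ff}

We now prove Theorem \ref{thm:ff}. Burnt edges grow back, so there is nothing to thaw, and this is why a weaker assumption suffices. We fix a time horizon $t$, and constants depend on $G$, $a$ and $t$ only.

\subsection{Construction of an approximating process}

In the approximating process, edges open when their clocks ring, and at each time $t_k=k\delta$ all the edges in infinite clusters of $\omega_{t_k-}$ are closed. The vertices of these clusters are said to \emph{burn} at time $t_k$. Let $\bu_v$ be the set of burning times of $v$. Then
\begin{equation}\label{eq:def}
uv\in\omega_s\iff uv\text{ has a ring at some }r\le s\text{ such that }(\bu_u\cup\bu_v)\cap(r,s]=\emptyset.
\end{equation}
Each burning of $v$ requires a new ring on an edge incident to $v$, so
\begin{equation}\label{eq:burns}
\EE\,|\bu_v\cap[0,s]|\le Ds\quad\text{for all }s.
\end{equation}

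\begin{lemma}\label{lem:ff}
Assume \eqref{eq:H2}. For all $\delta\le1$ and $n\ge2$,
\[
\int_0^t\PP\big(|\cl_s(o)|\ge n\big)\,ds\le C(\log n)^{-(1-a)/2}+C\delta.
\]
\end{lemma}

\begin{proof}
If $\cl_s(o)$ is infinite, then $o$ burns in $(s,s+\delta]$. By \eqref{eq:burns}, infinite clusters contribute at most $C\delta$, and we only have to consider finite ones.

Let $Q_s(e)$ be the event that the endpoints of $e$ lie in distinct clusters of $\omega_s$, both of size at least $n$, and at least one of them finite. Call \emph{merger} a ring of $e$ that joins two such clusters. At each merger before time $t$, let every vertex of the smaller cluster (of both, in case of a tie) send mass $1/q$ to each endpoint of $e$, where $q\ge n$ is the size of its cluster. The cluster of a sender at least doubles. A vertex thus sends at most $4/n$ between two of its burning times, and likewise before the first one and after the last one. The expected number of mergers on $e$ is $\int_0^t\PP(Q_s(e))\,ds$, so mass transport and \eqref{eq:burns} give
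\begin{equation}\label{eq:merger}
\int_0^t\PP(Q_s(e))\,ds\le\frac{4(1+Dt)}n.
\end{equation}

Let $L\ge1$ and $\ve=1/L$. For $s>\ve$, let $Z_s$ be the set of vertices that burn in $(s-\ve,s]$. By \eqref{eq:burns}, $\int_\ve^t\PP(o\in Z_s)\,ds\le\ve Dt$. We use Lemma \ref{lem:passage} with $Z=Z_s$ and $M=n^2$. The chambers are the nonempty sets $\cl\setminus Z_s$, where $\cl$ is a cluster of $\omega_s$ with $n\le|\cl|\le n^2$. The set $Y$ consists of the vertices outside $Z_s$ whose cluster has size at least $n$ (possibly infinite).

Fix a path $\gamma=(v_0,\dots,v_\ell)$ with $\ell\le2L$. For each of its first $\ell-1$ edges that has no ring in $(s-\ve,s)$, add one ring, uniformly in this interval. The law of the modified clocks has density at most $(1+1/\ve)^{2L}$ with respect to the original law.

Suppose that $\gamma$ is a passage. None of its vertices burns in $(s-\ve,s]$. By induction on the times $t_k$ in this interval, the added edges only join finite clusters at these times, and they do not change the set of vertices that burn. The modified configuration at time $s$ is therefore $\omega_s$ together with the first $\ell-1$ edges of $\gamma$. The original clusters of $v_1,\dots,v_{\ell-1}$ have size less than $n$, so $Q_s(v_{\ell-1}v_\ell)$ holds after the modification. Hence
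\[
\PP(\gamma\text{ is a passage at time }s)\le(1+L)^{2L}\,\PP\big(Q_s(v_{\ell-1}v_\ell)\big).
\]
We sum over $\gamma$, integrate over $s$, and use \eqref{eq:merger}. Since $\Phi\le D$, Lemma \ref{lem:passage} yields
\[
\Phi(n^2D^L)\int_0^t\PP\big(n\le|\cl_s(o)|\le n^2\big)\,ds\le C\Big(\frac1L+\frac{(CL)^{2L}}n\Big).
\]
For $n$ large, take $L=\lfloor(\log n)^{(1+a)/2}\rfloor$. The right-hand side is then at most $C/L$, and $\Phi(n^2D^L)\ge(3\log n)^{-a}$. So the integral is at most $C(\log n)^{-(1-a)/2}$. Summing along $n,n^2,n^4,\dots$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ff}}

By \eqref{eq:burns}, the sets $\bu^\delta_v$ are tight as point measures on $[0,\infty)$, for the vague topology. As before, we may assume that they converge a.s., together with the clocks, along a sequence $\delta\to0$. Let $\bu_v$ be the (locally finite) supports of the limits, and define $\omega$ by \eqref{eq:def}. This process is c\`adl\`ag on each edge and invariant. It is adapted because, for each $s$, the rings after $s$ are independent of the rings and the burning times in $[0,s)$, before and hence after the limit. We check the dynamics in four steps.

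\medskip
\emph{(i) A.s., no ring of an edge $uv$ belongs to $\bu_u\cup\bu_v$.} In the approximating process, add a ring of $uv$ at time $s$. Until the first later time at which $u$ or $v$ burns, this changes the configuration at most at $uv$, and this first time is unchanged. By the Mecke formula and \eqref{eq:burns}, the expected number of rings $s\le t$ of $uv$ such that $u$ or $v$ burns in $(s-\ve,s+\ve)$ is therefore at most $4\ve D(t+\ve)$. We let $\delta\to0$, and then $\ve\to0$.

\medskip
\emph{(ii) If $uv\in\omega_{s-}$ and $s\in\bu_u$, then $s\in\bu_v$.} By (i), $uv$ has a ring $r<s$ such that $\bu_u\cup\bu_v$ does not meet $[r,s)$. In the approximating process, the first burning time of $u$ or $v$ after the corresponding ring then converges to $s$. Just before this time the edge is open, so both endpoints burn.

\medskip
\emph{(iii) If $s\in\bu_u$, then $u$ lies in an infinite cluster of $\omega_{s-}$.} Take $s^\delta\in\bu_u^\delta$ with $s^\delta\to s$, and infinite self-avoiding paths from $u$ that are open just before $s^\delta$. Along a subsequence, they converge to an infinite path. Let $xy$ be one of its edges. Both $x$ and $y$ burn at time $s^\delta$, so $s\in\bu_x\cap\bu_y$, and by (i), $s$ is not a ring of $xy$. The last ring $r^\delta$ of $xy$ before $s^\delta$ thus converges to a ring $r<s$. Neither $x$ nor $y$ burns in $(r^\delta,s^\delta)$, so $\bu_x\cup\bu_y$ does not meet $(r,s)$. Hence $xy\in\omega_{s-}$.

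\medskip
\emph{(iv) A.s., all clusters of $\omega_s$ are finite for every $s$.} By (i), $\omega_s^\delta\to\omega_s$ edgewise for all but countably many $s$. Lemma \ref{lem:ff} and Fatou's lemma then show that a.s., all clusters are finite for Lebesgue-almost every $s$. Suppose that $\cl_s(v)$ is infinite for some $s$, and let $s'\in(s,\infty]$ be the next point of $\bu_v$. Consider a finite path from $v$ that is open at time $s$. By (ii), all its vertices burn at the first time after $s$ at which one of them does, so it stays open during $[s,s')$. The cluster of $v$ is thus infinite throughout this interval, a contradiction.

\medskip
We can now conclude. By \eqref{eq:def}, a closed edge opens exactly when it rings. By (i), an edge $uv\in\omega_{s-}$ closes at time $s$ iff $s\in\bu_u\cup\bu_v$, and in this case it lies in an infinite cluster of $\omega_{s-}$ by (iii). Conversely, by (iv), every infinite cluster of $\omega_{s-}$ contains a vertex that burns at time $s$. By (ii), all its vertices then burn, and all its edges close. So $\omega$ is a forest fire process. \qed

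\end{document}
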